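\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\eps}{\varepsilon}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Theo}[Le]{Theorem}
\newtheorem{Prop}[Le]{Proposition}
\newtheorem{Con}[Le]{Conjecture}
\newtheorem*{TheoB}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\newtheorem{Bem}[Le]{Remark}
\newtheorem{Bsp}[Le]{Example}
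\newtheorem{Que}[Le]{Question}
\newtheorem{Nota}[Le]{Notation}

\title[Nilpotence and weak ordinarity]{Nilpotence in the test module filtration and the weak ordinarity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The non-nilpotent graded pieces of the test ideal filtration of a polynomial give the roots of its Bernstein-Sato polynomial in characteristic $p$. We show that the weak ordinarity conjecture is equivalent to the following statement: for every $f$ over $\QQ$ there are infinitely many $p$ for which these roots are roots of the classical Bernstein-Sato polynomial of $f$. It is also equivalent to the absence of nilpotent pieces for infinitely many $p$.

Moreover, we show that the conjecture that $\fpt(f_p)=\lct(f)$ for infinitely many $p$ is equivalent to the apparently much weaker statement that, for every $f$ and infinitely many $p$, either equality holds or $p$ divides the denominator of $\fpt(f_p)$. Both results follow from unconditional formulas, valid for all large primes, which turn the vanishing of a Hasse-Witt determinant into an $F$-jumping number of either kind.
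\end{abstract}

\maketitle

\section*{Introduction}

Let $f \in \QQ[x_1, \ldots, x_n]$ be a non-zero polynomial vanishing at the origin, and let $f_p$ be its reduction modulo a large prime $p$. The test ideals $\tau(f_p^\lambda)$, $\lambda \geq 0$, filter $\FF_p[x_1, \ldots, x_n]$. The $\lambda$ for which $Gr^\lambda = \tau(f_p^{\lambda - \eps})/\tau(f_p^\lambda)$ is non-zero are the $F$-jumping numbers. The first one that is visible at the origin is the $F$-pure threshold $\fpt(f_p)$. In characteristic zero the multiplier ideals define in the same way the jumping numbers and the log canonical threshold $\lct(f)$ at the origin.

One has $\fpt(f_p) \leq \lct(f)$ for $p \gg 0$, with equality in the limit (\cite{HY}, \cite{MTW}). Two open conjectures describe what should happen at individual primes. Musta\c{t}\u{a}, Takagi and Watanabe predict that $\fpt(f_p) = \lct(f)$ for infinitely many $p$ (Conjecture \ref{ConMTW}). The weak ordinarity conjecture of Musta\c{t}\u{a} and Srinivas predicts that every smooth projective variety has a dense set of reductions for which Frobenius is bijective on the top cohomology of the structure sheaf (Conjecture \ref{ConWO}). The second conjecture implies the first. It is equivalent to the equality of all test ideals and multiplier ideals at a dense set of primes (\cite{MS}, \cite{Mus12}), and to the dense $F$-injectivity of Du Bois singularities (\cite{BST}).

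St\"abler proved that $Gr^\lambda$ carries a non-nilpotent Cartier structure of the natural kind precisely when $p$ does not divide the denominator of the $F$-jumping number $\lambda$ (\cite[Theorem 2.3]{Sta}). In this article we show that both conjectures can be stated in terms of this dichotomy. We do not prove either conjecture. What we prove are equivalences, and the unconditional formulas on which they rest.

\subsection*{Bernstein-Sato roots and weak ordinarity}
Bernstein-Sato polynomials in characteristic $p$ were introduced by Musta\c{t}\u{a} (\cite{Mus09}) and developed in \cite{BS}, \cite{Bit} and \cite[Section 3]{Sta}. By \cite[Theorem 2.4.1]{Bit} the roots of Bitoun's $b$-function of $f_p$ are the numbers $-\lambda$, where $\lambda$ is an $F$-jumping number in $(0,1] \cap \ZZ_{(p)}$. We call them the \emph{Bernstein-Sato roots} of $f_p$. One would like them to be roots of the classical Bernstein-Sato polynomial $b_f$. The corresponding statement for monomial ideals holds for all large $p$ (\cite{QG}). For general $f$ it can fail for infinitely many $p$ (\cite[Example 4.5]{MTW}), so the question is whether it also holds for infinitely many $p$.

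\begin{TheoB}[Theorem \ref{MainWO}]
The following are equivalent.
\begin{enumerate}[(a)]
\item The weak ordinarity conjecture holds.
\item For every $f$ there are infinitely many $p$ such that every Bernstein-Sato root of $f_p$ is a root of $b_f$.
\item For every $f$ there are infinitely many $p$ such that no $F$-jumping number of $f_p$ has a denominator divisible by $p$.
\end{enumerate}
\end{TheoB}

The main point is that (b) implies (a). Condition (b) says nothing about the nilpotent pieces, and in the standard examples it is a nilpotent piece that records a failure of ordinarity. For instance, the cone over a supersingular elliptic curve has $F$-pure threshold $1 - \frac{1}{p}$ (\cite{BhS}), which gives no Bernstein-Sato root. We show that such a failure can always be recorded by a non-nilpotent piece as well.

\begin{TheoB}[Theorem \ref{PrimeByPrime}]
Let $X$ be a smooth projective variety over a number field. There are polynomials $g, h$ over $\QQ$ and bounded integers $k_p \geq 0$ with the following properties for $p \gg 0$. The number $1 - \frac{k_p}{p-1}$ is an $F$-jumping number of $g_p$, the number $1 - \frac{2k_p}{p}$ is an $F$-jumping number of $h_p$, and $k_p = 0$ only if $X$ has weakly ordinary reduction at all primes above $p$.
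\end{TheoB}

\subsection*{Denominators of $F$-pure thresholds}
Schwede asked whether, for $p \gg 0$, the inequality $\fpt(f_p) \neq \lct(f)$ forces $p$ to divide the denominator of $\fpt(f_p)$ (see \cite[Question 1.1]{HT}). This is so for diagonal polynomials (\cite{Her}), for homogeneous isolated singularities (\cite{BhS}, \cite{HNWZ}) and for binary forms (\cite{HT}). The counterexamples in \cite[Example 4.5]{MTW} and \cite[Theorem A]{CHSW} concern the primes in a single residue class. So one might hope to prove the dichotomy at least for infinitely many $p$, as a substitute for the conjecture of Musta\c{t}\u{a}, Takagi and Watanabe. It turns out to be the same problem.

\begin{TheoB}[Theorem \ref{MainMTW}]
The following are equivalent.
\begin{enumerate}[(a)]
\item For every non-zero ideal $\fa$ vanishing at the origin there are infinitely many $p$ with $\fpt(\fa_p) = \lct(\fa)$.
\item For every $f$ there are infinitely many $p$ such that $\fpt(f_p) = \lct(f)$ or $p$ divides the denominator of $\fpt(f_p)$.
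\item For every $f$ there are infinitely many $p$ that do not divide the denominator of $\fpt(f_p)$.
\end{enumerate}
\end{TheoB}

We also obtain explicit polynomials whose $F$-pure threshold lies in $\ZZ_{(p)}$ for all large $p$, but differs from the log canonical threshold on a set of primes of density arbitrarily close to $1$ (Example \ref{Fermat}).

\subsection*{The construction}
Suppose that the first $p$-adic digit of a threshold of a polynomial $G$ falls short of $\frac{p-1}{2}$ by $k$. The sum $h = G + G'$ of two copies of $G$ in disjoint variables then loses $2k$. We add terms of twice the weight of $G$ which couple the two copies. This reduces the loss to $k$ and leaves nothing over for the next digit, so that all digits of the threshold of the resulting polynomial $g$ are equal (Section \ref{SectionDatum}). The idea of adding a term of higher weight so that a power of the polynomial lands in the socle is present in the examples of \cite{MTW} and \cite{CHSW}. Doubling, with independent variables as coefficients, makes it work for all large primes at once.

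To apply the construction we need to know that suitable coupling terms exist. In Section \ref{SectionCartier} we deduce this from Hara's vanishing theorem (\cite{Har}), following the method of \cite{MS} and \cite{MZ}. In Section \ref{SectionWO} we pass from a variety to a hypersurface as in \cite{Mus12}, and from a Hasse-Witt matrix to its determinant by working with alternating classes and symmetric coupling terms. In Section \ref{SectionMTW} the coupling terms come from a divisor that computes the log canonical threshold.

\section{A brief review of $F$-thresholds}
\label{SectionReview}

Objects of finite type over $\QQ$ are spread out over a localization of $\ZZ$ and reduced modulo primes $p \gg 0$. We often drop the subscript $p$. The thresholds $\fpt$ and $\lct$ are always taken at the origin.

Let $x = (x_1, \ldots, x_n)$ be variables over $\QQ$ or $\FF_p$, and let $\mm = (x)$. We write $\EE_x$ for the local cohomology module $H^n_\mm$ of the polynomial ring. It has a basis consisting of the monomials $x^{-\alpha}$ with all $\alpha_i \geq 1$, and its socle is spanned by $\delta_x = (x_1 \cdots x_n)^{-1}$. We denote the coefficient of $\delta_x$ in $\eta \in \EE_x$ by $\res(\eta)$. For disjoint sets of variables one has $\EE_{x,y} = \EE_x \otimes \EE_y$.

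Over $\FF_p$ the Frobenius action $F(x^{-\alpha}) = x^{-p\alpha}$ is injective and satisfies $F(u\eta) = u^pF(\eta)$. The Cartier operator $\kappa$ is the additive map that sends $x^{p\alpha}(x_1 \cdots x_n)^{p-1}$ to $x^\alpha$ and all other monomials to zero. By checking on monomials one sees that
\begin{equation}\label{Adjoint}
\res(uF(\eta)) = \res(\kappa(u)\eta) \quad \text{for } u \in \FF_p[x],\ \eta \in \EE_x.
\end{equation}

\begin{Def}
Let $0 \neq f \in \mm \subseteq \FF_p[x]$ and $0 \neq \eta \in \EE_x$. We put
\[ \nu_e(f, \eta) = \max\{a \mid f^aF^e(\eta) \neq 0\} \quad \text{and} \quad c(f, \eta) = \lim_{e \to \infty} \frac{\nu_e(f,\eta)}{p^e}. \]
\end{Def}

If $J$ is the annihilator of $\eta$, then $J^{[p^e]}$ is the annihilator of $F^e(\eta)$ by flatness of Frobenius. Thus $c(f, \eta)$ is the $F$-threshold $c^J(f)$ of \cite{MTW}. In particular the limit exists, it is an $F$-jumping number of $f$ (\cite[Corollary 2.30]{BMS}), and $c(f, \delta_x) = \fpt(f)$. Applying powers of $F$ to the equation $f^{\nu_1 + 1}F(\eta) = 0$ gives
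\begin{equation}\label{FirstDigit}
c(f, \eta) \leq \frac{\nu_1(f, \eta) + 1}{p}.
\end{equation}

We compute thresholds with two elementary lemmas. The first is a variant of the criterion used in \cite[Section 2]{CHSW}, and the second is the usual argument for diagonal polynomials (cf.\ \cite{Her}).

\begin{Le}\label{Periodic}
Let $z$ be a further, possibly empty, set of variables. Let $f \in (x)\FF_p[x,z]$, let $0 \neq \eta \in \EE_x$ and let $a \geq 1$. Assume that $f^aF(\eta) = P\eta$ in $\EE_x \otimes \FF_p[z]$, where $P \in \FF_p[z]$ is non-zero and of degree less than $p$. Then $c(f, \eta \otimes \delta_z) = \frac{a}{p-1}$.
\end{Le}
\begin{proof}
Put $\sigma_e = \frac{p^e - 1}{p-1}$, so that $\sigma_{e+1} = 1 + p\sigma_e$. By induction $f^{a\sigma_e}F^e(\eta) = P^{\sigma_e}\eta$. Since $P^{\sigma_e}$ is non-zero of degree less than $p^e$, it does not annihilate $F^e(\delta_z)$. Hence $\nu_e(f, \eta \otimes \delta_z) \geq a\sigma_e$. If $(x)^L\eta = 0$, then $f^L\eta = 0$ and so $\nu_e(f, \eta \otimes \delta_z) < a\sigma_e + L$. Now divide by $p^e$.
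\end{proof}

\begin{Le}\label{NoCarry}
Let $f_1, \ldots, f_s$ be polynomials over $\FF_p$ in disjoint sets of variables, each vanishing at the origin. Let $\xi_i$ be a local cohomology class in the variables of $f_i$ with $f_i^{a_i}\xi_i \neq 0$. If the $a_i$ add without carrying in base $p$, then
\[ (f_1 + \cdots + f_s)^{a_1 + \cdots + a_s}(\xi_1 \otimes \cdots \otimes \xi_s) \neq 0. \]
\end{Le}
\begin{proof}
A power of $f_i$ annihilates $\xi_i$, so the non-zero elements among the $f_i^j\xi_i$ are linearly independent. The same then holds for their tensor products. In the multinomial expansion the coefficient of $\bigotimes_i f_i^{a_i}\xi_i$ is non-zero modulo $p$ by Lucas' theorem.
\end{proof}

\section{Two polynomials attached to a Hasse datum}
\label{SectionDatum}

In this section we isolate the formal part of the argument. In the following definition one should think of the elements of $B_b$ as having weight $b$.

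\begin{Def}\label{Datum}
A \emph{Hasse datum} consists of a polynomial ring $\QQ[x]$, a non-zero class $\eta \in \EE_x$, an integer $\ell \geq 2$, finite subsets $B_1, \ldots, B_{2\ell}$ of $\mm$ and an element $\varphi \in B_\ell$, such that the following conditions hold modulo every prime $p \gg 0$.
\begin{enumerate}
\item[(H1)] Let $u_i \in B_{b_i}$ for $1 \leq i \leq j$. Then $u_1 \cdots u_jF(\eta)$ is zero if $\sum b_i > p-1$, and lies in $\FF_p\eta$ if $\sum b_i = p-1$.
\item[(H2)] If $1 \leq b \leq 2\ell$ and $b \equiv p-1 \bmod \ell$, then $u\varphi^{(p-1-b)/\ell}F(\eta) \neq 0$ for some $u \in B_b$.
\end{enumerate}
We call a prime $p \gg 0$ \emph{ordinary} for the datum if $p \equiv 1 \bmod 2\ell$ and $\varphi^{(p-1)/\ell}F(\eta) \neq 0$. Write $p - 1 = 2\ell a + \rho$ with $0 \leq \rho < 2\ell$, and note that $\rho$ is even. The \emph{defect} of $p$ is
\[ k_p = \begin{cases} 0 & \text{if } p \text{ is ordinary},\\ 1 & \text{if } \rho = 0 \text{ and } p \text{ is not ordinary},\\ \rho/2 & \text{if } \rho > 0. \end{cases} \]
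\end{Def}

Thus $0 \leq k_p < \ell$, and $k_p = 0$ if and only if $p$ is ordinary.

\begin{Nota}\label{gh}
Fix a Hasse datum and put $B_0 = \{1\}$. Let $t = (t_1, \ldots, t_{\ell-1})$ be new variables and set
\[ G = \varphi^2 + t_1^{2\ell} + \cdots + t_{\ell-1}^{2\ell}, \qquad \theta = \eta \otimes \delta_t. \]
Let $U_1, \ldots, U_s$ be the products $ut^\gamma$ with $0 \leq b \leq 2\ell$, $u \in B_b$ and $|\gamma| = 2\ell - b$. We write $G', \theta', U_i'$ for the same objects in a second set of variables $(x', t')$. With $s^2$ further variables $z_{ij}$ we define
\[ h = G + G', \qquad g = G + G' + \sum_{i,j} z_{ij}U_iU_j'. \]
\end{Nota}

\begin{Theo}\label{Formula}
For every Hasse datum and all $p \gg 0$ one has
\[ c(g_p, \theta \otimes \theta' \otimes \delta_z) = 1 - \frac{k_p}{p-1} \qquad \text{and} \qquad c(h_p, \theta \otimes \theta') = 1 - \frac{2k_p}{p}. \]
\end{Theo}

For the proof we fix $p \gg 0$, keep $a$ and $\rho$ as in Definition \ref{Datum}, and write $k = k_p$ and $r = \frac{p-1}{2}$.

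\begin{Le}\label{Half}
\begin{enumerate}[(a)]
\item If $m > r - k$, then $G^mF(\theta) = 0$.
\item The class $G^mU_{i_1} \cdots U_{i_j}F(\theta)$ is zero if $m + j > r$, and lies in $\FF_p\theta$ if $m + j = r$.
\item There are $i_1, \ldots, i_k$ such that $G^{r-k}U_{i_1} \cdots U_{i_k}F(\theta) \neq 0$.
\end{enumerate}
\end{Le}
\begin{proof}
Put $a_0 = a - 1$ if $\rho = 0$ and $p$ is not ordinary, and $a_0 = a$ otherwise. In all three cases $a_0 + (\ell-1)a = r - k$. Suppose that $\varphi^{2m_0}\prod_{i \geq 1} t_i^{2\ell m_i}$ does not annihilate $F(\theta)$. Then $m_i \leq a$ for $i \geq 1$, and $m_0 \leq a_0$ by (H1) and the definition of an ordinary prime. This proves (a). Since $r - k < p$, it also shows that $G^{r-k}F(\theta)$ is a non-zero scalar multiple of
\begin{equation}\label{TopTerm}
\varphi^{2a_0}F(\eta) \otimes (t_1 \cdots t_{\ell-1})^{-1-\rho}.
\end{equation}

For (b) expand $G^mU_{i_1} \cdots U_{i_j}$ as a linear combination of terms $ut^\gamma$. Here $u$ is a product of elements of the $B_i$ of total weight $b$, and $b + |\gamma| = 2\ell(m+j)$. Such a term annihilates $F(\theta)$ unless $b \leq p-1$ and $|\gamma| \leq (\ell-1)(p-1)$. These inequalities imply $m + j \leq r$. If $m + j = r$, then both are equalities. In that case $uF(\eta) \in \FF_p\eta$ by (H1), and $t^\gamma F(\delta_t) \in \FF_p\delta_t$ for degree reasons.

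We turn to (c). If $p$ is ordinary, then $k = 0$ and \eqref{TopTerm} is non-zero. If $\rho = 0$ and $p$ is not ordinary, then (H2) with $b = 2\ell$ gives an element of $B_{2\ell}$ that does not annihilate \eqref{TopTerm}. This element is one of the $U_i$. If $\rho > 0$, then (H2) with $b = \rho$ gives $u \in B_\rho$ such that $u(t_1 \cdots t_{\ell-1})^\rho$ does not annihilate \eqref{TopTerm}. The monomial in this product has degree
\[ (\ell - 1)\rho = (2\ell - \rho) + (k-1)2\ell. \]
Hence the product can be written in the form $U_{i_1} \cdots U_{i_k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Formula}]
We begin with $g$. Put $W = \sum z_{ij}U_iU_j'$. Then $g^{2r-k}$ is a linear combination, with non-zero coefficients, of the terms $G^mG'^{m'}W^j$ with $m + m' + j = 2r - k$. Suppose that such a term does not annihilate $F(\theta \otimes \theta')$. By Lemma \ref{Half}(a) we have $m, m' \leq r - k$, so that $j \geq k$. By Lemma \ref{Half}(b) we have $m + j \leq r$ and $m' + j \leq r$. Adding these gives $j \leq k$. Thus $j = k$ and $m = m' = r - k$.

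Using Lemma \ref{Half}(b) once more we obtain
\[ g^{p-1-k}F(\theta \otimes \theta') = P \cdot \theta \otimes \theta', \]
where $P \in \FF_p[z]$ is homogeneous of degree $k$. Choose $i_1, \ldots, i_k$ as in Lemma \ref{Half}(c) and write $G^{r-k}U_{i_1} \cdots U_{i_k}F(\theta) = \beta\theta$ with $\beta \neq 0$. The coefficient of $z_{i_1i_1} \cdots z_{i_ki_k}$ in $P$ is $\beta^2$ times a product of multinomial coefficients whose upper entries are less than $p$. So $P \neq 0$, and Lemma \ref{Periodic} gives the first formula.

If $k = 0$, then setting $z = 0$ proves the second formula as well. Assume that $k \geq 1$. By Lemma \ref{Half}(a) we have $\nu_1(h, \theta \otimes \theta') \leq p - 1 - 2k$, so that $c(h, \theta \otimes \theta') \leq 1 - \frac{2k}{p}$ by \eqref{FirstDigit}. For the reverse inequality it suffices to show that
\begin{equation}\label{Lower}
h^{(p-2k)q - 1}F^{e+1}(\theta \otimes \theta') \neq 0 \quad \text{for all } q = p^e.
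\end{equation}
The polynomial $h$ is a sum of $2\ell$ polynomials in disjoint sets of variables, and we apply Lemma \ref{NoCarry}. Put $\sigma = \frac{q-1}{p-1}$, let $a_0$ be as in the proof of Lemma \ref{Half}, and let $b_0, \ldots, b_{\ell-1}$ be non-negative integers with sum $r$. Give $\varphi^2$ the exponent $a_0q + b_0\sigma$, give $t_i^{2\ell}$ the exponent $aq + b_i\sigma$, and do the same in $G'$. The leading digits add up to $p - 1 - 2k$, and the digits in each other position add up to $p - 1$. So the exponents add up to $(p-2k)q - 1$ without carrying. It remains to choose the $b_i$ such that
\[ 2\ell(aq + b_i\sigma) < pq \quad (i \geq 1) \qquad \text{and} \qquad \varphi^{2(a_0q + b_0\sigma)}F^{e+1}(\eta) \neq 0. \]

If $\rho = 0$, then $a_0 = a - 1$ and we take all $b_i$ equal to $a$. Then $2\ell(aq + a\sigma) = pq - 1$. The exponent of $\varphi$ is at most $(2a-1)q$. By (H2) with $b = \ell$ we have $\varphi^{2a-1}F(\eta) \neq 0$, and we conclude by applying the injective map $F^e$.

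If $\rho > 0$, then $a_0 = a$ and $2\ell a \leq p - 3$. We take $b_0 = 0$ and $b_i \leq \frac{3(p-1)}{2\ell}$ for $i \geq 1$. This is possible for $p \gg 0$ because $\frac{3(\ell-1)}{2\ell} \geq \frac{3}{4} > \frac{1}{2}$. Then $2\ell(aq + b_i\sigma) \leq (p-3)q + 3(q-1) < pq$. Finally, $\varphi^{2aq}F^{e+1}(\eta) = F^e(\varphi^{2a}F(\eta))$ is non-zero by (H2) with $b = \rho$. This proves \eqref{Lower}.
\end{proof}

\begin{Bsp}\label{Fermat}
Take one variable $x$, the class $\eta = \delta_x$, any $\ell \geq 2$, and $B_b = \{x^b\}$. This is a Hasse datum whose ordinary primes are those congruent to $1$ modulo $2\ell$. After renaming the variables we have
\[ g = \sum_{i=1}^{\ell}(x_i^{2\ell} + y_i^{2\ell}) + \sum_{|\alpha| = |\beta| = 2\ell} z_{\alpha\beta}x^\alpha y^\beta. \]
Theorem \ref{Formula} gives $\fpt(g_p) = 1 - \frac{\rho}{2(p-1)}$ for $p \gg 0$, where $\rho$ is the remainder of $p-1$ modulo $2\ell$. Since $\fpt(g_p) \leq \lct(g) \leq 1$, we get $\lct(g) = 1$. Thus no large prime divides the denominator of $\fpt(g_p)$, while $\fpt(g_p) \neq \lct(g)$ for all large $p \not\equiv 1 \bmod 2\ell$. The density of these primes tends to $1$ as $\ell \to \infty$.
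\end{Bsp}

\section{A surjectivity property of the Cartier operator}
\label{SectionCartier}

The goal of this section is a statement from which (H2) will follow in both applications. We first recall the results of Hara that we need.

\begin{Theo}[{\cite[Lemma 3.3, Corollary 3.8]{Har}}]\label{Hara}
Let $Y$ be a smooth $n$-dimensional variety over $\FF_p$ that is projective over an affine variety. Let $E$ be a simple normal crossing divisor on $Y$. For a $\QQ$-divisor $\Gamma$ supported on $E$ write $\Omega^i(\Gamma) = \Omega^i_Y(\log E) \otimes \OO_Y(\lfloor \Gamma \rfloor)$.
\begin{enumerate}[(a)]
\item The Cartier operator identifies the $i$th cohomology sheaf of the de Rham complex $F_\ast\Omega^\bullet(p\Gamma)$ with $\Omega^i(\Gamma)$.
\item If $\Gamma$ is ample, $p > n$ and $(Y, E)$ lifts to $\ZZ/p^2$, then $H^j(Y, \Omega^i(\Gamma)) = 0$ for $i + j > n$.
\end{enumerate}
\end{Theo}

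To compare with the notation of \cite{Har}, note that $0 \leq \lfloor p\Gamma \rfloor - p\lfloor \Gamma \rfloor \leq (p-1)E$, and that $\lfloor \Gamma \rfloor = \lceil \Gamma + \eps E \rceil - E$ for $0 < \eps \ll 1$.

\begin{Nota}\label{Resolution}
Let $R$ be the localization of $\QQ[x_1, \ldots, x_n]$ at one non-zero element, and let $f, w \in R$ be non-zero. Let $\pi\colon Y \to \Spec R$ be a log resolution of $fw$ that is a composition of blow-ups with centers over $V(fw)$. The reduced preimage $E = \sum E_i$ of $V(fw)$ has simple normal crossings and contains the exceptional locus. We fix an ample divisor $\Theta_0$ on $Y$ supported on the exceptional locus.

We write $\ord_i$ for the order of vanishing along $E_i$ and put
\[ d_i = \ord_i(f), \qquad D = \sum d_iE_i, \qquad A_i = 1 + \ord_i(\pi^\ast dx), \]
where $dx = dx_1 \wedge \cdots \wedge dx_n$. Modulo $p$ the divisor $E_i$ may have several components, and $\ord_i$ then denotes the minimum of the orders along them. For $p \gg 0$ the orders of $f$, $w$ and $\pi^\ast dx$ along each component are the same as in characteristic zero.
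\end{Nota}

A global section of $\Omega^n(\sum \gamma_iE_i)$ is a rational form $u\,dx$ that is regular outside $E$ and satisfies $\ord_i(u) + A_i + \gamma_i \geq 0$ for all $i$. The Cartier operator sends $u\,dx$ to $\kappa(u)\,dx$. It maps $\Omega^n(p\Gamma)$ to $\Omega^n(\Gamma)$ for every $\Gamma$, so that
\begin{equation}\label{Valuation}
\ord_i(\kappa(u)) + A_i \geq \frac{\ord_i(u) + A_i}{p}.
\end{equation}

\begin{Prop}\label{Surjective}
Let $c > 0$ be rational, let $0 \neq S \in R$, and let $\Xi = \sum \xi_iE_i$ be an ample $\QQ$-divisor. Assume that
\begin{enumerate}[(i)]
\item $\xi_i < d_i$ for every non-exceptional $E_i$,
\item $\ord_i(S) + A_i \geq cd_i$ for all $i$, and $\xi_i \geq 0$ whenever equality holds.
\end{enumerate}
Then there is a constant $C$ with the following property. For every $p \gg 0$ there are an integer $a \geq cp - C$ and an element $u \in R_p$ such that $\kappa(f^awu) = S$ and
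\[ \ord_i(f^awu) + A_i \geq cpd_i \quad \text{whenever } \xi_i = 0. \]
\end{Prop}
\begin{proof}
Since $D$ is principal, $\Theta = \Xi - D$ is ample. Let $\mu$ range over the discrete group $\ZZ + \ZZ c$. The fractional part of $\mu\Theta$ takes only finitely many values. By Serre vanishing there is therefore $C_0 > 0$ such that for $\mu \geq C_0$
\begin{equation}\label{Serre}
H^j(Y, \Omega^i(\mu\Theta)) = 0 \quad \text{for all } i \text{ and all } j > 0.
\end{equation}
By (i) we may also assume that $C_0(d_i - \xi_i) \geq \ord_i(w) + 1$ for every non-exceptional $E_i$. We will see that $C = C_0 + 1$ works.

Given $p$, put $a = \lfloor cp - C_0 \rfloor$ and $\mu = cp - a$. Then $\mu$ lies in the finite set $(\ZZ + \ZZ c) \cap [C_0, C_0 + 1)$. Hence \eqref{Serre} also holds on $Y_p$ for $p \gg 0$. From now on we work modulo such a prime. The $\QQ$-divisor
\[ \Gamma = -cD + \frac{\mu}{p}\,\Xi \]
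is ample, and $p\Gamma = -aD + \mu\Theta$. So $\Omega^i(p\Gamma) \cong \Omega^i(\mu\Theta)$.

Consider the complex $K = F_\ast\Omega^\bullet(p\Gamma)$. Its terms have no higher cohomology by \eqref{Serre}, so $H^0(Y, K^n) \to \mathbb{H}^n(Y, K)$ is surjective. By Theorem \ref{Hara}(a) there is a spectral sequence
\[ E_2^{j,i} = H^j(Y, \Omega^i(\Gamma)) \Longrightarrow \mathbb{H}^{i+j}(Y, K). \]
Its terms of total degree $n + 1$ vanish by Theorem \ref{Hara}(b), so the edge map $\mathbb{H}^n(Y, K) \to H^0(Y, \Omega^n(\Gamma))$ is surjective. We conclude that the Cartier operator maps $H^0(Y, \Omega^n(p\Gamma))$ onto $H^0(Y, \Omega^n(\Gamma))$.

By (ii) we have $\ord_i(S) + A_i - cd_i + \frac{\mu}{p}\xi_i \geq 0$ for all $i$ once $p$ is large. Thus $S\,dx$ is a section of $\Omega^n(\Gamma)$, and $S = \kappa(P)$ for a rational function $P$ that is regular outside $E$ and satisfies
\[ \ord_i(P) + A_i \geq cpd_i - \mu\xi_i = ad_i + \mu(d_i - \xi_i) \quad \text{for all } i. \]
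If $\xi_i = 0$, then this is the required inequality. If $E_i$ is not exceptional, then $A_i = 1$ and we obtain $\ord_i(P) \geq ad_i + \ord_i(w)$. So $u = P/(f^aw)$ is regular in codimension one on $\Spec R_p$, and hence lies in $R_p$.
\end{proof}

The proposition only applies to exponents that stay a fixed distance away from $cp$. We arrange this by the choice of $\ell$.

\begin{Le}\label{Gap}
Let $\ell = L!$ and let $p > L$ be prime. If $b \geq 1$ and $b \equiv p - 1 \bmod \ell$, then $b \geq L$.
\end{Le}
\begin{proof}
The integer $b + 1$ is greater than $1$ and prime to $L!$.
\end{proof}

\section{Bernstein-Sato roots and weak ordinarity}
\label{SectionWO}

A smooth projective variety $X$ over a finite field is called \emph{weakly ordinary} if Frobenius acts bijectively on $H^{\dim X}(X, \OO_X)$.

\begin{Con}[{\cite[Conjecture 1.1]{MS}}]\label{ConWO}
Let $X$ be a smooth projective variety over an algebraically closed field of characteristic zero, and let $X_A$ be a model over a finitely generated subring $A$. Then the closed points $s \in \Spec A$ for which $X_s$ is weakly ordinary are dense.
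\end{Con}

Let $f \in \QQ[x_1, \ldots, x_n]$ be homogeneous of degree $d \geq n$, and let $V$ be the part of degree $-d$ of $\EE_x$. The \emph{Hasse-Witt operator} of $f$ at $p$ is the linear endomorphism $f^{p-1}F$ of $V_p$. We say that $f$ is \emph{logarithmic} if, for every form $s$ of degree $d - n$, the differential form $s\,dx/f$ has at most a simple pole along every divisor over $\mathbb{A}^n$. It is enough to check this on one log resolution of $f$, since logarithmic forms pull back to logarithmic forms.

The next lemma is a version of the reduction to hypersurfaces in \cite{Mus12}.

\begin{Le}\label{Hypersurface}
Let $X$ be a smooth projective variety of positive dimension over a number field. There is a logarithmic form $f$ over $\QQ$ with the following property for $p \gg 0$: if the Hasse-Witt operator of $f$ at $p$ is bijective, then $X$ has weakly ordinary reduction at all primes above $p$.
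\end{Le}
\begin{proof}
View $X$ as a scheme over $\QQ$. For $p \gg 0$ its reduction $X_p$ is the disjoint union of the reductions at the primes above $p$. Embed $X$ in $\mathbb{P}^{n-1}_\QQ$ with codimension $r \geq 1$, and choose $e \geq n$ such that the ideal sheaf of $X$ is generated by forms of degree $e$. Let $f_1, \ldots, f_r$ be general forms of degree $e$ that vanish on $X$. Put $f = f_1 \cdots f_r$ and $d = re$.

On the blow-up of $X$ the strict transforms of the $V(f_i)$ are general members of a base point free linear system. By Bertini's theorem they form a simple normal crossing divisor together with the exceptional divisor. The latter has log discrepancy $r$, and $f$ vanishes to order $r$ along it. The blow-up of the origin in $\mathbb{A}^n$ is a line bundle over $\mathbb{P}^{n-1}$, and by pulling this bundle back we obtain a log resolution of $f$. On this resolution $dx/f$ has at most simple poles, except along the zero section, where its order is $n - 1 - d$. Hence $f$ is logarithmic.

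The $f_i$ define a complete intersection $Z \supseteq X$ of dimension $m = \dim X$. Modulo $p$ the Koszul complex identifies $H^m(Z_p, \OO_{Z_p})$ with the subspace of $V_p$ annihilated by $f_1, \ldots, f_r$, and it identifies the Frobenius action with $f^{p-1}F$. So if the Hasse-Witt operator is bijective, then Frobenius is bijective on $H^m(Z_p, \OO_{Z_p})$. This space surjects onto $H^m(X_p, \OO_{X_p})$, compatibly with Frobenius, because $\dim Z_p = m$.
\end{proof}

\begin{Prop}\label{Determinant}
Let $f$ be a logarithmic form. There is a Hasse datum such that a prime $p \gg 0$ is ordinary if and only if $p \equiv 1 \bmod 2\ell$ and the Hasse-Witt operator of $f$ at $p$ is bijective.
\end{Prop}
\begin{proof}
Let $s_1, \ldots, s_M$ be the monomials of degree $d - n$. The classes $\eta_i = (s_ix_1 \cdots x_n)^{-1}$ form the basis of $V$ that is dual to them under $\res$. Take $M$ copies $x^{(1)}, \ldots, x^{(M)}$ of the variables. The polynomial ring in all these variables and its local cohomology $\EE_x^{\otimes M}$ are $\ZZ^M$-graded. The symmetric group $\mathfrak{S}_M$ acts on both by permuting the tensor factors. This action is compatible with multiplication, with $F$ and with $\res$. Put
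\[ \Phi = \prod_{j=1}^M f(x^{(j)}), \qquad S = \det\bigl(s_i(x^{(j)})\bigr), \qquad \eta = \sum_{\sigma \in \mathfrak{S}_M} \sgn(\sigma)\, \eta_{\sigma(1)} \otimes \cdots \otimes \eta_{\sigma(M)}. \]
Then $\Phi$ is symmetric, $S$ and $\eta$ are alternating, and $\res(S\eta) = M!$.

We apply Proposition \ref{Surjective} with $\Phi$ in the place of $f$, with $w = S$ and with $c = 1$. The form $S\,dx/\Phi$ is a sum of exterior products of forms $\pm s_i\,dx/f$. It therefore has logarithmic poles on the product of $M$ log resolutions of $f$, and so $\ord_i(S) + A_i \geq d_i$ for all $i$. Equality is possible only if $d_i > 0$. Let
\[ \Xi = \eps\bigl(\Theta_0 - \Div(\pi^\ast S) + \lambda D\bigr), \]
where first $\lambda \gg 0$ and then $0 < \eps \ll 1$ are chosen rational. This divisor is ample. We have $0 < \xi_i < d_i$ whenever $d_i > 0$, and $\xi_i < 0$ for every non-exceptional $E_i$ with $d_i = 0$. So the hypotheses of the proposition hold. Let $C$ be the resulting constant and put $\ell = L!$ for an integer $L \geq \max(C, 2)$.

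Let $B_b$ be the set of $\mathfrak{S}_M$-orbit sums of the monomials of multidegree $(bd, \ldots, bd)$, and add $\varphi = \Phi^\ell$ to $B_\ell$. If $u$ is a product of such elements of total weight $b$, then $uF(\eta)$ is alternating of multidegree $((b-p)d, \ldots, (b-p)d)$. For $b > p - 1$ it is zero, since $\EE_x$ is concentrated in negative degrees. For $b = p - 1$ it is an alternating element of $V_p^{\otimes M}$ and hence a multiple of $\eta$. This proves (H1).

Let $b$ be as in (H2). Then $b \geq C$ by Lemma \ref{Gap}, so $p - 1 - b$ is at most the exponent $a$ of Proposition \ref{Surjective}. After absorbing a power of $\Phi$ into $u$ we get $\kappa(\Phi^{p-1-b}Su) = S$ for some polynomial $u$ over $\FF_p$. By \eqref{Adjoint}
\[ \res\bigl(u \cdot S\Phi^{p-1-b}F(\eta)\bigr) = \res(S\eta) = M! \neq 0. \]
The class $S\Phi^{p-1-b}F(\eta)$ is symmetric, and it has degree $-n - bd$ in each set of variables. So the residue does not change if we replace $u$ by its component of multidegree $(bd, \ldots, bd)$ and then average over $\mathfrak{S}_M$. The resulting polynomial is a linear combination of elements of $B_b$. One of these does not annihilate $\Phi^{p-1-b}F(\eta)$, which proves (H2).

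Finally, $\varphi^{(p-1)/\ell}F = \Phi^{p-1}F$ acts on $V_p^{\otimes M}$ as the $M$th tensor power of the Hasse-Witt operator. It therefore multiplies $\eta$ by the determinant of that operator.
\end{proof}

\begin{Theo}\label{PrimeByPrime}
Let $X$ be a smooth projective variety over a number field. There are polynomials $g, h$ over $\QQ$ vanishing at the origin, an integer $\ell$, and for each $p \gg 0$ an integer $0 \leq k_p < \ell$, such that
\begin{enumerate}[(a)]
\item $1 - \frac{k_p}{p-1}$ is an $F$-jumping number of $g_p$,
\item $1 - \frac{2k_p}{p}$ is an $F$-jumping number of $h_p$,
\item if $k_p = 0$, then $X$ has weakly ordinary reduction at all primes above $p$.
\end{enumerate}
\end{Theo}
\begin{proof}
If $\dim X = 0$, then (c) is automatic and any Hasse datum will do. Otherwise take the datum given by Lemma \ref{Hypersurface} and Proposition \ref{Determinant}. Now apply Theorem \ref{Formula} and the fact that $F$-thresholds are $F$-jumping numbers.
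\end{proof}

We come to the main result. In its statement $f$ ranges over the non-zero polynomials over $\QQ$, in any number of variables, that vanish at the origin.

\begin{Theo}\label{MainWO}
The following are equivalent.
\begin{enumerate}[(a)]
\item Conjecture \ref{ConWO} holds.
\item For every $f$ there are infinitely many $p$ such that every Bernstein-Sato root of $f_p$ is a root of $b_f$.
\item For every $f$ there are infinitely many $p$ such that no $F$-jumping number of $f_p$ has a denominator divisible by $p$.
\item For every $f$ there is a finite set that contains all Bernstein-Sato roots of $f_p$ for infinitely many $p$.
\end{enumerate}
\end{Theo}
\begin{proof}
Assume (a). By \cite[Theorem 1.3]{MS} there are infinitely many $p$ such that, for all $\lambda \geq 0$, the test ideal $\tau(f_p^\lambda)$ is the reduction of the multiplier ideal of $f^\lambda$. For these $p$ every $F$-jumping number of $f_p$ is a jumping number of $f$. The jumping numbers of $f$ have a common denominator, which gives (c). If $\lambda \in (0,1]$ is a jumping number, then $b_f(-\lambda) = 0$ by \cite[Theorem B]{ELSV}. This gives (b), which clearly implies (d).

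Now assume (c) or (d). By \cite[Proposition 5.3]{MS} it suffices to prove Conjecture \ref{ConWO} over $\overline{\QQ}$. So let $X$ be defined over a number field, and take $g$, $h$ and $k_p$ as in Theorem \ref{PrimeByPrime}. We have to show that $k_p = 0$ for infinitely many $p$. Suppose that $1 \leq k_p < \ell$ for all $p \gg 0$. Then $p$ divides the denominator of $1 - \frac{2k_p}{p}$ for all $p \gg 0$, so (c) fails for $h$. The numbers $-1 + \frac{k_p}{p-1}$ are Bernstein-Sato roots of $g_p$. They are different from $-1$ and converge to $-1$, so (d) fails for $g$. In either case we have a contradiction.
\end{proof}

\section{Denominators of $F$-pure thresholds}
\label{SectionMTW}

We now restrict attention to the first step of the filtration. In this section $\fa$ ranges over the non-zero ideals, and $f$ over the non-zero elements, contained in $\mm \subseteq \QQ[x_1, \ldots, x_n]$ for arbitrary $n$.

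\begin{Con}[{\cite[Conjecture 3.6]{MTW}}]\label{ConMTW}
For every $\fa$ there are infinitely many $p$ such that $\fpt(\fa_p) = \lct(\fa)$.
\end{Con}

\begin{Theo}\label{Thresholds}
Assume that $\lct(f)$ is computed by a divisor whose center is the origin. Then there are polynomials $g, h$ over $\QQ$ with $\lct(g) = \lct(h) = 1$ and an integer $\ell$ such that for $p \gg 0$
\[ \fpt(g_p) = 1 - \frac{k_p}{p-1} \qquad \text{and} \qquad \fpt(h_p) = 1 - \frac{2k_p}{p} \]
with integers $0 \leq k_p < \ell$. One has $k_p = 0$ if and only if $p \equiv 1 \bmod 2\ell$ and $\fpt(f_p) = \lct(f)$.
\end{Theo}
\begin{proof}
Put $c = \lct(f)$ and let $\Spec R$ be a principal open neighborhood of the origin on which $f^c$ is log canonical. We use Notation \ref{Resolution} with $w = 1$. We choose $\pi$ such that $\mm\OO_Y = \OO_Y(-Z)$ is invertible and such that the divisor in the statement is one of the $E_i$. Then $d_i > 0$ and $A_i \geq cd_i$ for all $i$. The set $I = \{i \mid A_i = cd_i\}$ contains an index for which $E_i$ occurs in $Z$.

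We first choose $\Xi$. Since $-Z$ is globally generated, the divisor $\Theta_0 - \lambda Z = -\sum e_iE_i$ is ample for every integer $\lambda \geq 0$. For $\lambda \gg 0$ the maximum of $e_i/d_i$ over $i \in I$ is attained at a component of $Z$, which we call $E_0$. For a small rational $\eps > 0$ put
\[ \Xi = \eps\Bigl(\Theta_0 - \lambda Z + \frac{e_0}{d_0}D\Bigr). \]
Then $\Xi$ is ample, $\xi_i < d_i$ for all $i$, $\xi_i \geq 0$ for $i \in I$, and $\xi_0 = 0$. Thus Proposition \ref{Surjective} applies with $S = 1$. Write $v = \ord_0$ and $A = A_0 = cv(f)$. We obtain a constant $C$ and, for each $p \gg 0$, an integer $a \geq cp - C$ and $u \in R_p$ with
\begin{equation}\label{Filling}
\kappa(f^au) = 1 \qquad \text{and} \qquad v(f^au) \geq (p-1)A.
\end{equation}

Let $\ell = L!$, where $L \geq \max(2, C/c)$ is so large that $c\ell \in \ZZ$. Put $\eta = \delta_x$ and $\varphi = f^{c\ell}$. For $1 \leq b \leq 2\ell$ let $B_b$ be a finite set of polynomials that generate the ideal $\pi_\ast\OO_Y(-bAE_0) = \{y \in R \mid v(y) \geq bA\}$. Since $v(\varphi) = \ell A$, we may assume that $\varphi \in B_\ell$. The formation of these finitely many ideals commutes with reduction modulo $p \gg 0$. We claim that this is a Hasse datum.

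Let $y \in \FF_p[x]$ with $v(y) > (p-1)A$. For every monomial $x^\alpha$ we have $v(\kappa(x^\alpha y)) > 0$ by \eqref{Valuation}, so $\kappa(x^\alpha y) \in \mm$. By \eqref{Adjoint} it follows that $\res(x^\alpha yF(\delta_x)) = 0$ for all $\alpha$, that is, $yF(\delta_x) = 0$. If only $v(y) \geq (p-1)A$, then this applies to every element of $\mm y$, so that $yF(\delta_x)$ lies in the socle $\FF_p\delta_x$. This proves (H1).

Let $b$ be as in (H2). By Lemma \ref{Gap} we have $cb \geq C$, so the integer $a' = c(p-1-b)$ is at most $a$. By \eqref{Filling} the element $u' = f^{a-a'}u$ satisfies
\[ v(u') \geq (p-1)A - (p-1-b)A = bA. \]
Hence $u'$ lies in the ideal generated by $B_b$. Since $\kappa(f^{a'}u') = 1$, we have $f^{a'}u' \notin \mm^{[p]}$. So some element of $B_b$ does not annihilate $f^{a'}F(\delta_x) = \varphi^{(p-1-b)/\ell}F(\delta_x)$. This proves (H2).

All classes in Theorem \ref{Formula} are now socle generators, so the thresholds computed there are $\fpt(g_p)$ and $\fpt(h_p)$. They tend to $1$, and hence $\lct(g) = \lct(h) = 1$.

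It remains to identify the ordinary primes. Let $p \equiv 1 \bmod 2\ell$. If $p$ is ordinary, then $f^{c(p-1)}F(\delta_x)$ is a non-zero multiple of $\delta_x$ by (H1), and $\fpt(f_p) = c$ by Lemma \ref{Periodic}. Conversely, if $\fpt(f_p) = c$, then \eqref{FirstDigit} gives $\nu_1(f, \delta_x) \geq cp - 1 > c(p-1) - 1$. As $c(p-1)$ is an integer, $p$ is ordinary.
\end{proof}

\begin{Theo}\label{MainMTW}
The following are equivalent.
\begin{enumerate}[(a)]
\item Conjecture \ref{ConMTW} holds.
\item For every $f$ there are infinitely many $p$ such that $\fpt(f_p) = \lct(f)$ or $p$ divides the denominator of $\fpt(f_p)$.
\item For every $f$ there are infinitely many $p$ that do not divide the denominator of $\fpt(f_p)$.
\end{enumerate}
In (b) and (c) it suffices to consider polynomials with $\lct(f) = 1$.
\end{Theo}
\begin{proof}
Clearly (a) implies (b) and (c). Conversely, let $\fa$ be given and put $c = \lct(\fa)$. Let $s \geq 0$ be the largest number such that $\fa^c\mm^s$ is log canonical at the origin. It is rational, and on a log resolution of $\fa\mm$ some divisor over the origin has log discrepancy zero with respect to $\fa^c\mm^s$.

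Choose an integer $J > \max(c, s)$, general $\QQ$-linear combinations $f_1, \ldots, f_J$ of generators of $\fa$, and general linear forms $l_1, \ldots, l_J$. Let $T \geq 1$ be an integer such that $Tc/J$ and $Ts/J$ are integers, and put
\[ f = \prod_{j=1}^J f_j^{Tc/J}\,l_j^{Ts/J} \in \fa^{Tc}. \]
On the log resolution, $\frac{1}{T}\Div(f)$ is the divisor of $\fa^c\mm^s$ plus general members of base point free linear systems with coefficients less than $1$. By Bertini's theorem $\lct(f) = \frac{1}{T}$, and this threshold is computed by a divisor whose center is the origin.

Apply Theorem \ref{Thresholds} to $f$. For $p \gg 0$ the condition in (b) holds for $g$ only if $k_p = 0$, and the condition in (c) holds for $h$ only if $k_p = 0$. So either statement gives infinitely many $p$ with $\fpt(f_p) = \frac{1}{T}$. Since $f \in \fa^{Tc}$, we have $\fpt(\fa_p) \geq Tc \cdot \fpt(f_p) = c$ for these primes. The reverse inequality holds for all $p \gg 0$ by \cite[Theorem 6.8]{HY}.
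\end{proof}

\begin{Bsp}
Let $f$ be the equation of a smooth quintic threefold $X \subseteq \mathbb{P}^4_\QQ$. Then $\lct(f) = 1$ is computed by the blow-up of the origin, and $\fpt(f_p) = 1$ if and only if $X_p$ is weakly ordinary. For the polynomial $g$ of Theorem \ref{Thresholds}, Schwede's question therefore has a positive answer at a large prime $p$ exactly when $p \equiv 1 \bmod 2\ell$ and $X_p$ is weakly ordinary.
\end{Bsp}

\begin{Bem}
Theorems \ref{PrimeByPrime} and \ref{Thresholds} hold prime by prime. Hence a set of primes of positive density in (b) or (c) of Theorem \ref{MainWO} or Theorem \ref{MainMTW} yields a set of positive density in the corresponding conjecture over number fields or over $\QQ$, respectively.
\end{Bem}

The class $\eta$ in Proposition \ref{Determinant} lies in the socle only if $d = n$. This is why an arbitrary variety gives us an $F$-jumping number rather than an $F$-pure threshold, and we do not know the answer to the following

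\begin{Que}
Does Conjecture \ref{ConMTW} imply Conjecture \ref{ConWO}?
\end{Que}

The polynomial $g$ is singular along the whole $z$-space. We may therefore also ask

\begin{Que}
Do Theorems \ref{MainWO} and \ref{MainMTW} remain true if (b) is only required for polynomials with isolated singularities?
\end{Que}

\end{document}
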